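\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\parrafo}[1]{\medskip\noindent\emph{#1}\;}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\hcW}{\widehat{\mathcal W}}
\newcommand{\cN}{\mathcal N}
\newcommand{\sN}{\mathsf N}
\newcommand{\sM}{\mathsf M}
\newcommand{\sC}{\mathsf C}
\newcommand{\sg}{\mathsf g}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\textsc{Slot decomposition of continuous paths\\ and Pitman's transformation}}
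\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider continuous paths with finite excursions over past minima, with no further regularity. We define their slot decomposition, a point configuration in the half-plane that determines the path up to a time change.

A Poisson process of intensity $du\,q(d\ell)$ is the slot decomposition of a path if and only if $q(\eps,\infty)<\infty$ for all $\eps>0$. The resulting random paths are characterized by product weights on their solitons. This removes the $L^1$ hypothesis from a theorem of Armend\'ariz, Blanc, Ferrari and Gabrielli. Brownian motion with drift $-c$ has $q(d\ell)=c^2\sinh^{-2}(c\ell)\,d\ell$.

Seen from a record, Pitman's transformation acts on these Poisson processes as a Bernoulli shift whenever it can be iterated. We also prove that it is a Bernoulli shift on two-sided Brownian motion with drift, which answers a question of Keane and O'Connell.
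\end{abstract}

\tableofcontents

\section{Introduction}

The Box-Ball System (BBS) of Takahashi and Satsuma \cite{TS} is a cellular automaton whose configurations split into solitons. If a configuration is drawn as a path $\xi$ with past minimum $m$, one step of the dynamics is Pitman's transformation $T\xi=2m-\xi$. In this form the model makes sense for continuous paths, see Croydon, Kato, Sasada and Tsujimoto \cite{CKST}.

Ferrari, Nguyen, Rolla and Wang \cite{FNRW} encoded a discrete configuration by the sizes and slots of its solitons, and showed that the dynamics shifts the slots. Ferrari and Gabrielli \cite{FG} proved that product weights on excursions give independent slots. Armend\'ariz, Blanc, Ferrari and Gabrielli \cite{ABFG} carried the decomposition over to walks with slopes $\pm1$ and locally finitely many turning points. Each soliton becomes a point $(u,\ell)$, where $\ell$ is its height. Their main theorem matches iid excursions having product weights with Poisson processes of intensity $du\,q(\ell)d\ell$, for $q\in L^1$. This leaves out paths with infinitely many solitons in a bounded interval, such as Brownian motion.

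In this paper we find the whole range of that correspondence. We read the solitons of height $\ell$ from a carrier of capacity $\ell$. This works for all continuous paths, and gives a bijection up to time changes (Theorem~\ref{bij}). Our main result, Theorem~\ref{main}, says that for a $\sigma$-finite measure $q$ the Poisson process of intensity $du\,q(d\ell)$ comes from a path exactly when
\begin{equation}\label{tails}
q(\eps,\infty)<\infty\qquad\text{for all }\eps>0.
\end{equation}
The measure may be singular, may have atoms, and may blow up at the origin at any rate. The paths obtained are precisely those whose erased walks have product weights.

We then study the dynamics as seen from a record. It shifts each horizontal line of the decomposition (Theorem~\ref{lin}). In the Poisson case it can be iterated if and only if $\int_{(1,\infty)}\ell\,q(d\ell)<\infty$, and then it preserves the law and is isomorphic to the shift on an iid sequence (Theorem~\ref{bern}). For general $q$ we work modulo time changes, and we do not construct a preferred parametrization.

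The main example is Brownian motion with drift, whose decomposition determines the time parameter as well. Its two-sided version is invariant under $T$, and the successive loads of the carrier at the origin are iid exponential variables \cite{HW,OY}. Keane and O'Connell \cite[Section 3]{KO} asked whether the path can be recovered from these loads, and whether $T$ is Bernoulli, or even ergodic. Theorem~\ref{KO} answers all three questions affirmatively.

Our approach uses several earlier ideas. Erasure of small oscillations was studied by Neveu and Pitman \cite{NP}, and related to two-sided reflection by Schertzer \cite{Sch}. Projective limits of erased trees appear in Le Jan \cite{LJ}. In the discrete BBS, Mucciconi, Sasada, Sasamoto and Suda \cite{MSSS} expressed slots through carriers, and Suda \cite{Suda} described the effect of erasure on them. Theorem~\ref{lin} is the continuous form of the shift rule in \cite{FNRW}; a study of the dynamics of walks is announced in \cite{ABFG}. The commutation of carrier dynamics is classical in the discrete case \cite{FOY}, where configurations are recovered from currents in \cite{KO,CKST,CS}.

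The closest result beyond $L^1$ that we know is due to Duquesne and Shi \cite{DS}, in work on the Derrida--Retaux model. They grow a walk by inserting pairs of turning points at the atoms of a Poisson process, which in our variables has intensity $du\,d\ell/\ell^2$ on a bounded range of heights. They identify this walk with the erasure of a conditioned driftless Brownian path. The case $c=0$ of Proposition~\ref{BM} is thus essentially theirs, and Lemma~\ref{finite} uses the same insertion step.

In Section~\ref{s2} we construct the decomposition and its inverse. Section~\ref{s3} treats random paths, and Section~\ref{s4} the dynamics.

\section{Solitons and slots of a continuous path}\label{s2}

We first attach to a path a family of walks, one for each height, and use them to define the solitons. We then invert the construction, for finite walks first and then for arbitrary paths.

\subsection{Paths, carriers and erased walks}

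\parrafo{Paths and records.}
Let $\cW$ be the set of continuous $\xi:\RR\to\RR$ with $\lim_{x\to-\infty}\xi(x)=+\infty$ and $\inf\xi=-\infty$. Put
\[
m(x):=\min_{s\le x}\xi(s),\qquad \zeta:=\xi-m .
\]
For $y\in\RR$, the \emph{record} $r(y)$ is the first time at which $\xi=-y$. \emph{Excursion $y$} is the restriction of $\zeta$ to $[r(y),r(y+)]$. Let $\hcW:=\{\xi\in\cW:r(0)=0\}$.

A \emph{walk} is a path with slopes $\pm1$ and locally finitely many turning points. It is \emph{finite} if it has finitely many in all. A \emph{time change} is a continuous nondecreasing surjection $\RR\to\RR$ that fixes $0$. We write the path in square brackets when we need to specify it.

\parrafo{Carriers.}
For $\xi\in\cW$ and $\ell>0$, the \emph{carrier of capacity $\ell$} is the continuous function $W_\ell:\RR\to[0,\ell]$ such that $g_\ell:=\xi-W_\ell$ has locally bounded variation and
\begin{equation}\label{sk}
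dg_\ell=dU-dL,
\end{equation}
where $dU$ and $dL$ are positive measures carried by $\{W_\ell=\ell\}$ and $\{W_\ell=0\}$, respectively. It is the two-sided Skorokhod reflection of $\xi$, started empty at any record; see \cite{KLRS} for its existence. Every solution satisfies
\begin{equation}\label{formula}
g_\ell(x)=\min_{s\le x}\ \max\Bigl\{\xi(s),\ \max_{[s,x]}\xi-\ell\Bigr\},
\end{equation}
and so the solution is unique. Indeed, ``$\le$'' holds because $g_\ell\le\xi$ and $g_\ell$ increases only when it equals $\xi-\ell$. Equality is attained at the last zero $s\le x$ of $W_\ell$, after which $g_\ell$ is nondecreasing. That zero exists because $\xi(-\infty)=+\infty$.

By \eqref{formula}, $m\le g_\ell\le\xi$. Hence $g_\ell$ and $\xi$ have the same past minimum and the same records, and $W_\ell$ vanishes at records. Moreover $g_\ell$ commutes with time changes, and in the uniform norm it is $1$-Lipschitz in $\xi$ and in $\ell$.

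\parrafo{Crossing times.}
A \emph{filling time} is the first visit of $W_\ell$ to $\ell$ after a visit to $0$. An \emph{emptying time} is the first visit to $0$ after a visit to $\ell$. These \emph{crossing times} alternate and are locally finite. From a filling time to the next emptying time, $g_\ell+\ell$ is the running maximum of $\xi$. On the remaining intervals, $g_\ell$ is the running minimum of $\xi$.

\parrafo{Erased walks.}
The \emph{slot coordinate} at height $\ell$ is the time change
\[
h_\ell(x):=\int_0^x(dU+dL).
\]
The \emph{erased walk} $Z_\ell$ is defined by $g_\ell=Z_\ell\circ h_\ell$. It belongs to $\hcW$ if $\xi$ does. If $r$ is a record, then $g_\ell(x)>g_\ell(r)$ for all $x<r$. Consequently
\begin{equation}\label{rec}
r\text{ is not a crossing time, and }h_\ell(x)<h_\ell(r)\text{ for }x<r.
\end{equation}

\subsection{Soliton identification}

Let $V_\ell(u)$ and $P_\ell(u)$ be the numbers of filling and emptying times in the interval $h_\ell^{-1}(u)$. By alternation, $V_\ell(u)-P_\ell(u)$ is $1$ at local minima of $Z_\ell$, $-1$ at local maxima, and $0$ elsewhere.

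A \emph{configuration} is a countable multiset in $\RR\times(0,\infty)$.

\begin{definition}[Slot decomposition]
For $\xi\in\hcW$, let $\sN[\xi]$ be the configuration in which $(u,\ell)$ has multiplicity $\min\{V_\ell(u),P_\ell(u)\}$, that is,
\begin{equation}\label{mult}
V_\ell(u)-\one\{u\text{ is a minimum of }Z_\ell\}=P_\ell(u)-\one\{u\text{ is a maximum of }Z_\ell\}.
\end{equation}
\end{definition}

Thus a soliton of height $\ell$ is a round trip of the carrier $W_\ell$ during which the slot coordinate stands still. Time changes do not affect $\sN[\xi]$. For a configuration $\sN$ write
\[
\sN^\eps:=\{(u,\ell-\eps):(u,\ell)\in\sN,\ \ell>\eps\}.
\]

\begin{lemma}[Erasure]\label{erase}
For $\xi\in\hcW$ and $\eps,\delta>0$,
\[
g_\delta[g_\eps]=g_{\eps+\delta},\quad Z_\delta[Z_\eps]=Z_{\eps+\delta},\quad h_\delta[Z_\eps]\circ h_\eps=h_{\eps+\delta},\quad \sN[Z_\eps]=\sN[\xi]^\eps .
\]
\end{lemma}

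\begin{proof}
Let $W,U,L$ refer to $(\xi,\eps)$ and $\tilde W,\tilde U,\tilde L$ to $(g_\eps,\delta)$. Since $\tilde U$ increases only with a running maximum of $g_\eps$, the measure $d\tilde U$ is carried by the support of $dU$, where $W=\eps$. The filling times of $\tilde W$ also lie in this support, because $g_\eps$ is strictly smaller just before them. In the same way, $W=0$ on the support of $d\tilde L$ and at the emptying times of $\tilde W$.

Hence $W+\tilde W$ is the carrier of $\xi$ of capacity $\eps+\delta$. It is full at the filling times of $\tilde W$, and can be full only when $\tilde W$ is. The same holds with ``empty''. So the two carriers have the same crossing times, and all four identities follow.
\end{proof}

\begin{lemma}[Finite walks]\label{finite}
The map $\xi\mapsto\sN[\xi]$ is a bijection from the finite walks in $\hcW$ onto the finite configurations. The walk associated to $\{(u_i,\ell_i)\}_{i\le n}$ has $2n$ turning points and ascends for a total time $\sum_i\ell_i$. Lebesgue measure on the ordered turning points corresponds to $\frac1{n!}\prod_i du_i\,d\ell_i$.
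\end{lemma}

\begin{proof}
The walk without turning points gives the empty configuration. For any other, number the turning points $t_j$ increasingly, with $t_j\ge0$ exactly when $j\ge1$. The minima are those with odd $j$. Let $\delta$ be the smallest gap between turning points.

For $\ell\le\delta$, the carrier crosses $[0,\ell]$ during each interval $[t_j,t_j+\ell]$, and otherwise rests at $0$ or $\ell$. So the crossing times have slot coordinates $t_j-(j-1)\ell$. These are distinct for $\ell<\delta$ but not for $\ell=\delta$. Thus $\delta$ is the smallest height in $\sN[\xi]$. Let $A$ be the multiset of abscissas at that height. The numbers
\begin{equation}\label{ins}
s_j:=t_j-(j-1)\delta
\end{equation}
list, in nondecreasing order, the turning points of $Z_\delta$ together with two copies of each element of $A$. By \eqref{rec}, $s_j\ge0$ exactly when $j\ge1$. Therefore the triple $(Z_\delta,A,\delta)$ determines $\xi$.

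Conversely, take a finite walk $Z\in\hcW$, a nonempty finite multiset $A\subset\RR$ and $\delta>0$. List the $s_j$ as above and define $t_j$ by \eqref{ins}. The walk through the origin with these turning points takes the value $Z(s_j)$ at each minimum $t_j$, so it is in $\hcW$. Its triple is $(Z,A,\delta)$.

By Lemma~\ref{erase}, $\sN[\xi]$ consists of $A\times\{\delta\}$ and of $\sN[Z_\delta]$ raised by $\delta$. The bijection follows by induction on the number of points. So does the ascending time, since passing to $Z_\delta$ shortens each of the $n$ ascents by $\delta$. Outside a Lebesgue null set, $A$ is a single point $u$, and \eqref{ins} gives a piecewise linear map $(t_j)\mapsto(\text{turning points of }Z_\delta,\,u,\,\delta)$ with Jacobian $\pm1$. Raising heights by $\delta$ also preserves volume, and the last claim follows by induction.
\end{proof}

\begin{remark}[Comparison with \cite{ABFG}]
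Suppose the soliton heights are distinct. The first soliton identified in \cite{ABFG} has height $\delta$ and is centered at a maximum $t_k$. Its coordinate there is the signed length left between $0$ and $t_k-\delta$ after deleting the interval of radius $\delta$ around each maximum. This length is $s_k$. The same deletion turns $\xi$ into $Z_\delta$, lowers the other solitons by $\delta$ and preserves their slot spaces. So the two decompositions obey the same recursion and coincide. The proofs below do not use this fact.
\end{remark}

\subsection{Clusters}

For a configuration $\sC$ and a function $f:(0,\infty)\to(0,\infty)$ put
\[
\sg_\sC(\ell):=2\sum_{(u',\ell')\in\sC}(\ell'-\ell)^+,\qquad H_\sC:=f+\sg_\sC .
\]

\begin{definition}[Clusters]
Let $\sC$ have finitely many points above each positive height. It is a \emph{right $f$-cluster}, respectively a \emph{left $f$-cluster}, of $\sN$ if
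\[
\sC=\sN\cap\{0\le u<H_\sC(\ell)\},\qquad\text{respectively}\qquad \sC=\sN\cap\{-H_\sC(\ell)\le u<0\}.
\]
For $f\equiv y$ we speak of $y$-clusters. We call $\sN$ \emph{admissible} if it has both $n$-clusters for each integer $n\ge1$.
\end{definition}

The value $H_\sC(\ell)$ depends only on the points strictly higher than $\ell$. By looking at the highest point where the claim could fail, we see that clusters are unique and increase with $f$. For the same reason, the part of a cluster above height $\eps$ is the cluster of the part of $\sN$ above height $\eps$.

\begin{lemma}[Clusters of a path]\label{window}
Let $\xi\in\hcW$ and $y>0$. Then $\sN[\xi]$ has right and left $y$-clusters $\sC_+$ and $\sC_-$, and
\[
h_\ell(r(\pm y))=\pm\bigl(y+\sg_{\sC_\pm}(\ell)\bigr).
\]
Let $I$ be one of $[0,r(y)]$, $[r(-y),0]$, $[r(-y),r(y)]$. The path that equals $\xi$ on $I$ and has slope $-1$ elsewhere has decomposition $\sC_+$, $\sC_-$, $\sC_+\cup\sC_-$, respectively.
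\end{lemma}

\begin{proof}
Take $I=[0,r(y)]$ and call the modified path $\tilde\xi$. The carriers of $\xi$ and $\tilde\xi$ agree on $I$. By \eqref{rec}, $\sN[\tilde\xi]$ equals $\sC:=\sN[\xi]\cap\{0\le u<h_\ell(r(y))\}$. The walk $Z_\eps[\tilde\xi]$ is finite and has decomposition $\sC^\eps$, so $\sC^\eps$ is finite. This walk goes from $0$ to $-y$ in time $h_\eps(r(y))$, and by Lemma~\ref{finite} it ascends for a time $\sg_\sC(\eps)/2$. Hence $h_\eps(r(y))=y+\sg_\sC(\eps)$, and $\sC$ is the right $y$-cluster. The other cases are identical.
\end{proof}

\subsection{From admissible configurations to paths}

\begin{theorem}[Slot representation]\label{bij}
A configuration $\sN$ is the slot decomposition of a path in $\hcW$ if and only if it is admissible. In that case there is $\xi^*\in\hcW$ such that the paths with decomposition $\sN$ are exactly the paths $\xi^*\circ\phi$, with $\phi$ a time change. One of them is a walk if and only if all the $n$-clusters are finite, and that walk is unique.
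\end{theorem}

\begin{proof}
Lemma~\ref{window} gives the necessity of admissibility. Together with Lemma~\ref{finite}, it shows that a walk has finite clusters and is determined by them.

Let $\sN$ be admissible with finite clusters. Let $\xi^n$ be the finite walk whose decomposition is the union of the two $n$-clusters. For $k\le n$, this union has the same $k$-clusters as $\sN$. By Lemmas~\ref{finite} and~\ref{window}, $\xi^n$ and $\xi^k$ agree between their records $r(-k)$ and $r(k)$. So the $\xi^n$ glue into a walk with decomposition $\sN$.

Now let $\sN$ be any admissible configuration and put $\eps_k=2^{-k}$. Each $\sN^{\eps_k}$ is admissible with finite clusters, so it is the decomposition of a unique walk $Z^k$. By Lemma~\ref{erase} and uniqueness, erasing $Z^{k+1}$ at height $\eps_k-\eps_{k+1}$ gives $Z^k$. Let $\pi_k$ be the corresponding slot coordinate, and define
\[
X:=\{(u_k)_{k\ge1}:u_k=\pi_k(u_{k+1})\text{ for all }k\},\qquad \theta(u):=u_1+\sum_{k\ge1}2^{-k}\arctan u_k .
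\]
The coordinatewise order on $X$ is total, and $\theta$ is continuous and strictly increasing. Each coordinate maps $X$ onto $\RR$. For $a>0$, the set $X\cap\{|u_1|\le a\}$ is an inverse limit of compact intervals, so it is compact and connected. Since $|\theta(u)-u_1|\le2$, it follows that $\theta$ is a homeomorphism onto $\RR$. The coordinates $u_k(x)$ of $\theta^{-1}(x)$ are time changes.

Put $\xi_k:=Z^k\circ u_k$. For $j>k$ we have $g_{\eps_k-\eps_j}[\xi_j]=\xi_k$, so $0\le\xi_j-\xi_k\le\eps_k$. Thus $\xi_j$ converges uniformly to a path $\xi^*\in\cW$. By the Lipschitz property of \eqref{formula}, $g_{\eps_k}[\xi^*]=\xi_k$. The first zero of $\xi^*$ is then the first zero of every $\xi_k$. All the $u_k$ vanish there, so it is $0$, and $\xi^*\in\hcW$. Since $Z_{\eps_k}[\xi^*]=Z^k$, Lemma~\ref{erase} gives $\sN[\xi^*]^{\eps_k}=\sN^{\eps_k}$ for all $k$. Hence $\sN[\xi^*]=\sN$.

Finally, let $\xi\in\hcW$ satisfy $\sN[\xi]=\sN$. Then $Z_{\eps_k}[\xi]=Z^k$, and $(h_{\eps_k}(x))_k\in X$ by Lemma~\ref{erase}. So $\phi(x):=\theta((h_{\eps_k}(x))_k)$ is a time change, and $\xi=\lim_kZ^k\circ h_{\eps_k}=\xi^*\circ\phi$.
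\end{proof}

\section{Random distributions of paths}\label{s3}

We compute the law of a Poisson cluster and compare it with product weights on excursions. Erasure then gives the general case. Throughout, Poisson$(q)$ means a Poisson process on $\RR\times(0,\infty)$ with intensity $du\,q(d\ell)$, where $q$ is $\sigma$-finite. We write $|q|$ for the total mass, and $\sN_+$, $\sN_-$ for the parts of $\sN$ with $u\ge0$, $u<0$.

\subsection{Clusters of a Poisson process}

For finite $q$ define
\begin{equation}\label{alpha}
\alpha[q](d\ell):=\exp\Bigl(-2\int(\ell-s)^+q(ds)\Bigr)\,q(d\ell).
\end{equation}

\begin{lemma}[Poisson clusters]\label{cluster}
Let $q$ satisfy \eqref{tails} and let $\sN$ be Poisson$(q)$. Let $f\equiv y$ or $f(\ell)=\ell$, and assume $\int_{(1,\infty)}f\,dq<\infty$.
\begin{enumerate}
\item[(a)] Almost surely $\sN$ has a right $f$-cluster $\sC$. If $\int_{(0,1]}\ell\,q(d\ell)<\infty$, its heights are summable.
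\item[(b)] The remainder $\sN_+^*:=\{(u-H_\sC(\ell),\ell):(u,\ell)\in\sN_+\setminus\sC\}$ is independent of $\sC$ and has the law of $\sN_+$.
\item[(c)] If $q$ is finite, so is $\sC$. Its law on configurations $\sM=\{(u_i,\ell_i)\}_{i\le n}$, $n\ge0$, is
\begin{equation}\label{law}
e^{-\int f\,dq}\ \frac1{n!}\prod_{i=1}^n\one\{0\le u_i<H_\sM(\ell_i)\}\,du_i\,\alpha[q](d\ell_i).
\end{equation}
\end{enumerate}
The mirror statements hold for the left cluster.
\end{lemma}

\begin{proof}
Almost surely there is an integer $B$ such that $\sN$ has no point in $\{0\le u<f(\ell),\ \ell>B\}$. A cluster of $\sN\cap\{\ell\le B\}$ is then a cluster of $\sN$. So, to prove existence and finiteness, we may assume that $q$ is carried by $(0,B]$ and that $f\le B$ there.

Set $H_0:=f$ and $H_{k+1}:=f+\sg_{\sC_k}$, where $\sC_k:=\sN\cap\{0\le u<H_k(\ell)\}$. These functions increase to a limit $H$. Each $H_k(\ell)$ depends only on the points strictly higher than $\ell$. The Mecke formula \cite[Chapter 4]{LP} gives, for $\ell\le B$,
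\[
\EE H_{k+1}(\ell)\le B+2\int_{(\ell,B]}s\,\EE H_k(s)\,q(ds).
\]
On iterating, the integration variables are strictly ordered, so even if $q$ has atoms,
\[
\EE H(\ell)\le B\exp\Bigl(2\int_{(\ell,B]}s\,q(ds)\Bigr).
\]
The set $\sC:=\bigcup_k\sC_k$ equals $\sN\cap\{0\le u<H(\ell)\}$, and $H=H_\sC$. By the Mecke formula again, its heights have intensity $\EE H(\ell)\,q(d\ell)$. This proves (a) and the finiteness in (c).

Next let $q$ be finite, with no restriction on its support. By uniqueness, $\sC=\sM$ if and only if $\sN\cap R_\sM=\sM$, where $R_\sM:=\{0\le u<H_\sM(\ell)\}$. Apply the multivariate Mecke formula to the sum over finite $\sM\subset\sN$. The points of $\sM$ contribute $\frac1{n!}\one\{\sM\subset R_\sM\}\prod_i du_i\,q(d\ell_i)$. The other points form a Poisson$(q)$ process that has to avoid $R_\sM$, which it does with probability
\[
\exp\Bigl(-\int f\,dq-2\sum_i\int(\ell_i-s)^+q(ds)\Bigr).
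\]
This gives \eqref{law}. Outside $R_\sM$ the process is unconditioned, and the map $(u,\ell)\mapsto(u-H_\sM(\ell),\ell)$ preserves its intensity. This gives (b) for finite $q$. For general $q$, apply it to the points above height $\eps$ and let $\eps\downarrow0$.

The left cluster differs from a mirror image only in the boundary convention. This is immaterial, since by the Mecke formula almost surely no point lies on the graph of $H$ or on the axis.
\end{proof}

\subsection{Soliton weights and equivalence of measures}

Let $\cN_o$ be the set of nonempty finite configurations $\sM$ with $0\le u\le\sg_\sM(\ell)$ for all $(u,\ell)\in\sM$. Such an $\sM$ is its own right $y$-cluster for every $y>0$. By Lemma~\ref{window}, $\cN_o$ consists of the decompositions of walks whose only nonempty excursion starts at the origin. These are the slot diagrams of \cite{ABFG}. For a $\sigma$-finite measure $\alpha$ on $(0,\infty)$, define a measure on $\cN_o$ by
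\begin{equation}\label{ito}
\bn_\alpha(d\sM):=\sum_{n\ge1}\frac{\one\{\sM\in\cN_o\}}{(n-1)!}\ \delta_0(du_1)\,du_2\cdots du_n\prod_{i=1}^n\alpha(d\ell_i).
\end{equation}

\begin{definition}[Soliton weights]
A random walk in $\hcW$ has \emph{weights $\alpha$} if $\bn_\alpha$ is finite and the pairs $(y,\text{slot diagram of excursion }y)$, over nonempty excursions, form a Poisson process of intensity $dy\otimes\bn_\alpha$.
\end{definition}

In other words, the excursions are iid with law proportional to $\bn_\alpha$, and are separated by independent exponential stretches of records with rate $|\bn_\alpha|$. For absolutely continuous $\alpha$ this is the law considered in \cite{ABFG}.

\begin{proposition}[Finite intensities]\label{equiv}
For finite $q$, a random walk in $\hcW$ has a Poisson$(q)$ decomposition if and only if it has weights $\alpha[q]$. Moreover $|\bn_{\alpha[q]}|=|q|$. Every $\alpha$ with $\bn_\alpha$ finite is of the form $\alpha[q]$ for a finite $q$.
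\end{proposition}

\begin{proof}
Write $\alpha=\alpha[q]$. By Lemma~\ref{cluster} and Theorem~\ref{bij}, a Poisson$(q)$ process is the decomposition of a unique walk. A walk is determined both by its decomposition and by its excursions, so it suffices to show that this walk has weights $\alpha$.

Fix $y>0$. By \eqref{law}, the union of the two $y$-clusters has law
\[
e^{-2y|q|}\frac1{n!}\prod_i du_i\,\alpha(d\ell_i)
\]
on the set of decompositions of finite walks whose nonempty excursions have indices in $[-y,y)$. Let $y_1<\dots<y_k$ be these indices, and let $\sM_1,\dots,\sM_k$ be the diagrams, with $n_1,\dots,n_k$ points. Outside a null set, each $\sM_j$ has exactly one point with $u=0$.

A point $(u,\ell)\in\sM_j$ appears in the walk at abscissa $u+h_\ell(r(y_j))$. By Lemma~\ref{window}, $h_\ell(r(y_j))-y_j$ is a signed sum of terms $\sg_{\sM_i}(\ell)$, and these depend only on heights. Fix the heights, the grouping of points into excursions, and the signs of the $y_j$. The passage from the abscissas to the $y_j$ and the free abscissas of the diagrams is then affine with Jacobian $\pm1$. There are $n!/\prod_j(n_j-1)!$ ways to split the labels into the groups and distinguish one label in each. So the law becomes
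\[
e^{-2y|q|}\ \one\{-y\le y_1<\dots<y_k<y\}\prod_{j=1}^kdy_j\,\bn_\alpha(d\sM_j).
\]
Its total mass is $1$, so $|\bn_\alpha|=|q|$, and it is the required Poisson law.

For the last claim, let $\alpha$ be arbitrary. Integrating out the abscissas in \eqref{ito} gives $|\bn_\alpha|=\int\Xi\,d\alpha$, where
\[
\Xi(\ell_0):=\sum_{n\ge0}\frac1{n!}\int\prod_{i=1}^n\Bigl(\sum_{j=0}^n2(\ell_j-\ell_i)^+\Bigr)\alpha(d\ell_1)\cdots\alpha(d\ell_n).
\]
When the product is expanded, each $i\ge1$ chooses a strictly higher parent $j$. We obtain a sum over labelled trees rooted at $0$, and the exponential formula gives
\[
\Xi(\ell)=\exp\Bigl(2\int(\ell-s)^+\,\Xi(s)\,\alpha(ds)\Bigr).
\]
If $\bn_\alpha$ is finite, then $q:=\Xi\,\alpha$ is finite, and this identity says that $\alpha=\alpha[q]$.
\end{proof}

\subsection{Random paths}

Let $q_\eps(A):=q(A+\eps)$ for $A\subset(0,\infty)$. If $\sN$ is Poisson$(q)$, then $\sN^\eps$ is Poisson$(q_\eps)$.

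\begin{theorem}[Poisson slot decompositions]\label{main}
Let $q$ be a $\sigma$-finite measure on $(0,\infty)$.

\noindent(i) If \eqref{tails} holds, a Poisson$(q)$ process is almost surely the slot decomposition of a path in $\hcW$, unique up to time change in the sense of Theorem~\ref{bij}. Otherwise it is almost surely not the decomposition of any path.

\noindent(ii) Under \eqref{tails}, a random path $\xi\in\hcW$ has a Poisson$(q)$ decomposition if and only if, for every $\eps>0$, the walk $Z_\eps$ has weights $\alpha[q_\eps]$. Moreover, if every $Z_\eps$ has weights of any kind, then $\sN[\xi]$ is Poisson$(q')$ for some $q'$ satisfying \eqref{tails}.

\noindent(iii) The path in (i) has locally bounded variation if and only if $\int_{(0,1]}\ell\,q(d\ell)<\infty$. It can be taken to be a walk if and only if $q$ is finite.
\end{theorem}

\begin{proof}
(i) Under \eqref{tails} the process is admissible by Lemma~\ref{cluster}, and Theorem~\ref{bij} applies. If $q(\eps,\infty)=\infty$, there are infinitely many points in $[0,1)\times(\eps,\infty)$. A right $1$-cluster would contain them all, so none exists.

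(ii) By Lemma~\ref{erase}, $\sN[Z_\eps]=\sN[\xi]^\eps$. The first assertion is then Proposition~\ref{equiv} for each $\eps$. If every $Z_\eps$ has weights, the same proposition shows that the part of $\sN[\xi]$ above each height $\eps$ is Poisson, with intensity $du$ times a finite measure. These measures are restrictions of one another, and they define $q'$.

(iii) The variation of $g_\ell$ is at most that of $\xi$, since $g_\ell$ follows running maxima and minima of $\xi$. Also $g_\ell\to\xi$ uniformly as $\ell\downarrow0$. So the variation of $\xi$ on $[0,r(n)]$ is
\[
\lim_{\ell\downarrow0}h_\ell(r(n))=n+2\sum_{(u,\ell)\in\sC}\ell,
\]
where $\sC$ is the right $n$-cluster, and similarly on the left. If the integral converges, the sum is finite by Lemma~\ref{cluster}(a). If it diverges, the points in $[0,1)\times(0,1]$ already give an infinite sum almost surely. Finally, the clusters are finite exactly when $q$ is, and Theorem~\ref{bij} gives the last claim.
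\end{proof}

\subsection{Poisson intensity for Brownian motion}

Let $c\ge0$. \emph{Brownian motion with drift $-c$ seen from a record} is the path in $\hcW$ whose pieces between $r(n)$ and $r(n+1)$, $n\in\ZZ$, are independent Brownian motions with drift $-c$, each run until it has dropped by $1$.

\begin{proposition}[Brownian solitons]\label{BM}
This path has a Poisson$(q)$ decomposition, with
\[
q(d\ell)=\frac{c^2}{\sinh^2(c\ell)}\,d\ell\quad(c>0),\qquad q(d\ell)=\frac{d\ell}{\ell^2}\quad(c=0).
\]
The decomposition determines the parametrized path: almost surely,
\begin{equation}\label{clock}
\xi(x)=\lim_{j\to\infty}Z_{2^{-j}}(2^jx)\qquad\text{for all }x.
\end{equation}
Formula \eqref{clock} also holds for two-sided Brownian motion with drift $-c<0$.
\end{proposition}

\begin{proof}
We take $c>0$; for $c=0$ the formulas are read as limits. Run a Brownian motion with drift $\mu$ from $0$ until it falls $\eps$ below its maximum. That maximum is then exponential with rate $2\mu/(e^{2\mu\eps}-1)$, see \cite{Tay}. By the strong Markov property at crossing times, the descents and ascents of $Z_\eps$ after the origin are therefore independent exponentials, with respective rates
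\[
\lambda_-=c\coth(c\eps)-c,\qquad\lambda_+=c\coth(c\eps)+c .
\]
We now follow the computation of \cite{ABFG} for the telegraph process. Before hitting $-1$, the walk ascends for a time $\sum\ell_i$ and descends for a time $1+\sum\ell_i$. Its turning points thus have density
\[
e^{-\lambda_-}\prod_i\lambda_+\lambda_-e^{-(\lambda_++\lambda_-)\ell_i}.
\]
For the stated $q$ we have $|q_\eps|=\lambda_-$ and
\[
\int(\ell-s)^+q_\eps(ds)=c\ell\coth(c\eps)-\log\frac{\sinh c(\eps+\ell)}{\sinh c\eps}.
\]
Hence $\alpha[q_\eps](d\ell)=\lambda_+\lambda_-e^{-(\lambda_++\lambda_-)\ell}d\ell$. By Lemma~\ref{finite}, the density above is the law \eqref{law} for $q_\eps$ and $f\equiv1$. So the excursions of $Z_\eps$ with indices in $[0,1)$ are distributed as those of a walk with weights $\alpha[q_\eps]$. For both walks the blocks of excursions indexed by $[n,n+1)$ are iid. Theorem~\ref{main}(ii) now applies.

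For \eqref{clock}, start at $x_0=r(-n)$, or at $x_0=-n$ in the two-sided case. It\^o's formula for $F=W_\ell(\ell-W_\ell)$ gives
\[
\ell\,dh_\ell=dx+dF-(\ell-2W_\ell)\,d\xi .
\]
Thus $\ell\bigl(h_\ell(x_0+t)-h_\ell(x_0)\bigr)-t$ is $O(\ell)$ in $L^2$ for each $t>0$. By Borel--Cantelli and monotonicity, $\ell h_\ell(x)\to x$ locally uniformly along $\ell=2^{-j}$, almost surely. Since $|Z_\ell\circ h_\ell-\xi|\le\ell$, this proves \eqref{clock}.
\end{proof}

\section{Dynamics}\label{s4}

We compare the carriers of a path with those of its image, and deduce the action of the dynamics on slots. The same comparison solves the problem of Keane and O'Connell. Define
\[
T\xi:=\xi-2\zeta=2m-\xi,\qquad T_\ell\xi:=\xi-2W_\ell .
\]
We shall use the following facts about a continuous $Y$ of locally bounded variation, where $Y=Y^+-Y^-$:
\begin{equation}\label{bv}
\one_{\{Y=0\}}dY=0,\qquad dY^+=\one_{\{Y>0\}}dY,\qquad dY^-=-\one_{\{Y<0\}}dY .
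\end{equation}

\subsection{Exchange of carriers}

\begin{lemma}[Exchange rules]\label{exch}
Suppose that $\xi$ and $\xi':=T\xi$ are in $\cW$, and fix $\ell>0$. Let $W,g,h,Z$ and $W',g',h'$ refer to $\xi$ and $\xi'$ at height $\ell$, and put $Y:=\ell-W'-\zeta$. Then:
\begin{enumerate}
\item[(a)] $W=\min\{\zeta,\ell-W'\}$;
\item[(b)] $h'-h+Y^+$ is constant;
\item[(c)] $\zeta[T_\ell\xi]=\zeta+W'-W$, and hence $TT_\ell\xi=T_\ell T\xi$;
\item[(d)] $g'+\ell=(TZ)\circ(h-Y^+)$;
\item[(e)] the filling times of $W'$ are the emptying times of $W$, and $Y\le0$ at these times.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $dK:=-dm$, and let $U',L'$ be as in \eqref{sk} for $\xi'$. Since $Y=\ell+g'-m$,
\[
dY=dK+dU'-dL' .
\]
The measure $dK$ is carried by $\{\zeta=0\}\subset\{Y\ge0\}$, and $dU'$ by $\{W'=\ell\}\subset\{Y\le0\}$. On $\{Y=0\}$ we have $dK+dU'=dL'$. As $dU'$ and $dL'$ are mutually singular, $dU'=0$ and $dK=dL'$ there.

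(a) Let $A:=\min\{\zeta,\ell-W'\}=\zeta-Y^-$. It takes values in $[0,\ell]$, and $\xi-A=m+Y^-$. By \eqref{bv},
\[
d(m+Y^-)=\one_{\{Y<0\}}dL'-(dK+dU').
\]
The first measure is carried by $\{A=\ell\}$ and the second by $\{A=0\}$. So $A=W$, and
\begin{equation}\label{UL}
dU=\one_{\{Y<0\}}dL',\quad dL=dK+dU',\quad g=m+Y^-,\quad W+W'=\ell-Y^+ .
\end{equation}

(b) By \eqref{UL}, $dh'-dh=\one_{\{Y\ge0\}}dL'-dK=\one_{\{Y>0\}}(dL'-dK)=-dY^+$.

(c) Let $b:=\zeta+W'-W\ge0$. Then $T_\ell\xi-b=m+Y^+-\ell$. This function tends to $+\infty$ at $-\infty$, and its differential is $-\one_{\{Y\ge0\}}dL'$. That measure is carried by $\{W=\zeta,\,W'=0\}$, where $b=0$. So the function is the past minimum of $T_\ell\xi$, and $\zeta[T_\ell\xi]=b$. Both $TT_\ell\xi$ and $T_\ell T\xi$ then equal $\xi-2\zeta-2W'$.

(d) We have $g'+\ell=m+Y$ and $(TZ)\circ h=2m-g=m-Y^-$. This settles the case $Y(x)\le0$. If $Y(x)>0$, let $x_0\ge-\infty$ be the last zero of $Y$ before $x$. On $(x_0,x]$ we have $(TZ)\circ h=m$ and $dY\le dK=dh$. So $TZ$ has slope $-1$ between $h(x_0)$ and $h(x)$, and this interval has length at least $Y(x)$. Therefore $TZ(h(x)-Y(x))=m(x)+Y(x)$.

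(e) Let $x_2$ be an emptying time of $W$, and $x_1$ the last earlier time with $W=\ell$. Then $Y(x_1)\le0$ by \eqref{UL}. On $[x_1,x_2]$ we have $dK+dU'=dL=0$, so $Y$ is nonincreasing. Thus $Y\le0$ and $W'=\ell-W$ on this interval, and $x_2$ is a filling time of $W'$.

Conversely, let $x_2$ be a filling time of $W'$, and $x_1$ the last earlier zero of $W'$. On $[x_1,x_2]$ we have $dL'=0$, so $Y$ is nondecreasing, while $Y(x_2)\le0$. Again $W=\ell-W'$ on the interval, and $x_2$ is an emptying time of $W$.
\end{proof}

\subsection{Evolution of the slot decomposition}

If $\xi\in\hcW$ and $T\xi\in\cW$, let $r'\le0$ be the first zero of $T\xi$. The dynamics seen from a record is $\widehat T\xi:=(T\xi)(r'+\cdot)\in\hcW$. In this subsection and the next, $f(\ell)=\ell$. When $\sN$ has a left $f$-cluster $\sC$, define
\[
\Phi(\sN):=\bigl\{\bigl(u+\ell+\sg_\sC(\ell),\ \ell\bigr):(u,\ell)\in\sN\bigr\}.
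\]
Thus $\sC$ is the set of points that $\Phi$ moves across the vertical axis.

\begin{theorem}[Linearization]\label{lin}
If $\xi\in\hcW$ and $T\xi\in\cW$, then $\sN[\xi]$ has a left $f$-cluster, and $\sN[\widehat T\xi]=\Phi(\sN[\xi])$.
\end{theorem}

\begin{proof}
By Lemma~\ref{exch}(b), there is a constant $s(\ell)$ such that the slot coordinate of $T\xi$, measured from $r'$, is
\begin{equation}\label{shift}
h'-h'(r')=h-Y^++s(\ell).
\end{equation}
By (d), the erased walk of $\widehat T\xi$ is $u\mapsto(TZ_\ell)(u-s(\ell))-\ell$. The local minima of $TZ_\ell$ are the local maxima of $Z_\ell$. By (e), $\widehat T\xi$ has $P_\ell(u)$ filling times with slot coordinate $u+s(\ell)$. The two expressions in \eqref{mult} now show that $\sN[\widehat T\xi]$ is obtained from $\sN[\xi]$ by moving each $(u,\ell)$ to $(u+s(\ell),\ell)$.

It remains to identify $s$. Changing $\xi$ on $(0,\infty)$ affects neither $s$ nor $\sN[\xi]_-$, so we may take $\xi(x)=-x$ for $x\ge0$. Then $T\xi(x)=-x$ there too. For large $x$, the time $x$ is a record of $T\xi$, and $h(x)=x$, $Y(x)=\ell$. The right $x$-cluster of $\sN[\widehat T\xi]$ is all of $\sN[\widehat T\xi]_+$, which is the image of
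\[
\sC:=\sN[\xi]\cap\{-s(\ell)\le u<0\}.
\]
So $\sC$ is finite above each positive height. Lemma~\ref{window} and \eqref{shift} give $x+\sg_\sC(\ell)=x-\ell+s(\ell)$. Hence $s=f+\sg_\sC$, and $\sC$ is the left $f$-cluster.
\end{proof}

\subsection{Invariance and the Bernoulli property}

\begin{theorem}[Poisson dynamics]\label{bern}
Let $\xi\in\hcW$ be a random path whose decomposition $\sN$ is Poisson$(q)$.

\noindent(i) If $\int_{(1,\infty)}\ell\,q(d\ell)=\infty$, then almost surely $T\xi$ is unbounded below on $(-\infty,0]$, so $T$ cannot be applied again.

\noindent(ii) Otherwise $T\xi\in\cW$ almost surely and $\sN[\widehat T\xi]$ is Poisson$(q)$. The map $\Phi$ is almost surely invertible. The left $f$-clusters $\sC_k$ of $\Phi^k(\sN)$, $k\in\ZZ$, are iid and determine $\sN$. In particular $\Phi$ is isomorphic to a Bernoulli shift.
\end{theorem}

\begin{proof}
For $y<0$, the minimum of $T\xi$ over excursion $y$ is $|y|$ minus the height of that excursion. The height exceeds $\eps$ exactly when excursion $y$ of $Z_\eps$ is nonempty. By Theorem~\ref{main}(ii) and Proposition~\ref{equiv}, the probability that some excursion with index in $[-k-1,-k)$ is higher than $\lambda k$ equals $1-e^{-q(\lambda k,\infty)}$. For fixed $\lambda>0$ these events are independent over $k\ge1$, because they concern disjoint sets of excursions of $Z_{\lambda/2}$. Their probabilities are summable exactly when $\int_{(1,\infty)}\ell\,q(d\ell)<\infty$. Borel--Cantelli with $\lambda=2$ gives (i), and with $\lambda=1/2$ it gives $T\xi\in\cW$ in case (ii).

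In case (ii), Lemma~\ref{cluster} splits $\sN$ into three independent parts: the left remainder $\sN_-^*$, the left cluster $\sC_0$, and $\sN_+$. By the definition of $\Phi$:
\begin{itemize}
\item $\Phi(\sN)_-=\sN_-^*$;
\item the right $f$-cluster of $\Phi(\sN)$ is $\sC':=\{(u+H_{\sC_0}(\ell),\ell):(u,\ell)\in\sC_0\}$;
\item the right remainder of $\Phi(\sN)$ is $\sN_+$.
\end{itemize}
The function $H_\sM$ depends only on heights. So \eqref{law}, applied above each height $\eps$, shows that $\sC'$ has the law of the right cluster of $\sN$. Thus the negative part, right cluster and right remainder of $\Phi(\sN)$ have the same joint law as those of $\sN$. They determine the configuration, so $\Phi$ preserves the Poisson law. It is invertible, since the shift $H_{\sC_0}=H_{\sC'}$ can be read from $\Phi(\sN)$.

The clusters $\sC_1,\sC_2,\dots$ are functions of $\sN_-^*$, so they are independent of $\sC_0$. By stationarity, $(\sC_k)_{k\in\ZZ}$ is iid. A point of height $\ell$ moves right by at least $\ell$ at each step, so it belongs to exactly one $\sC_k$. Its position at time $0$ is recovered by undoing the intervening shifts $H_{\sC_j}(\ell)$. Hence $(\sC_k)_{k\in\ZZ}$ determines $\sN$.
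\end{proof}

\subsection{Two-sided Brownian motion}

We now keep the origin fixed instead of moving it to a record. We first show that $T_\ell$ translates the erased walk $Z_\ell$, by an amount that can be observed at the origin.

\begin{lemma}[Transport]\label{transport}
Let $\xi\in\cW$, $\xi':=T_\ell\xi$ and $D:=\ell-W_\ell[\xi](0)-W_\ell[\xi'](0)$. Then $Z_\ell[\xi]$ has slope $-\sgn D$ on $[-|D|,0]$, and
\[
Z_\ell[\xi'](u)=Z_\ell[\xi](u-|D|)-\ell,\qquad u\in\RR.
\]
\end{lemma}

\begin{proof}
Primes refer to $\xi'$, and we drop the index $\ell$. Put $Y:=\ell-W-W'=\ell+g'-g$, so that
\[
dY=(dU'-dL')-(dU-dL).
\]
The measures $dL,dL'$ are carried by $\{Y\ge0\}$, and $dU,dU'$ by $\{Y\le0\}$. On $\{Y=0\}$ we have $dg'=dg$, hence $dh'=dh$. On $\{Y>0\}$ we have $dh'-dh=-dY$, and on $\{Y<0\}$ we have $dh'-dh=dY$. Therefore $h'=h-|Y|+|D|$.

Suppose $Y(x)\ne0$, and let $x_0\ge-\infty$ be the last zero of $Y$ before $x$. On $(x_0,x]$ we have $dg=-\sgn Y(x)\,dh$ and $d|Y|\le dh$. So $Z$ has slope $-\sgn Y(x)$ on $[h(x)-|Y(x)|,h(x)]$. The case $x=0$ is the first claim. It also follows that $Z\circ(h-|Y|)=g+Y=g'+\ell$ everywhere, which is the second claim.
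\end{proof}

From now on $\xi$ is a two-sided Brownian motion with drift $-c<0$ and $\xi(0)=0$. We regard $T$ and $T_\ell$ as acting on increments, since carriers do not depend on additive constants. Write $T_\infty:=T$, $W_\infty:=\zeta$ and $R\xi(x):=-\xi(-x)$. The reversal $R$ preserves the law of $\xi$. The next lemma is the Brownian output theorem \cite{HW,OY}. We recall its proof, which also covers finite capacities.

\begin{lemma}[Output theorem]\label{burke}
Let $\kappa\in(0,\infty]$. Then $T_\kappa$ preserves the law of $\xi$. The variables $W_\kappa[T_\kappa^n\xi](0)$, $n\ge0$, are iid, with density proportional to $e^{-2cw}$ on $(0,\kappa)$. Almost surely, $T^{-1}=RTR$ and $\zeta[RT\xi](0)=\zeta[\xi](0)$.
\end{lemma}

\begin{proof}
The process $W=W_\kappa$ is a stationary reflected Brownian motion with drift. It has the stated marginal and is reversible. The measures $dU$ and $dL$ are its boundary local times, with $dU=0$ if $\kappa=\infty$. They are limits of occupation measures, so they are reversed along with the path. The increments of $\xi$ are thus the function $dW+dU-dL$ of $W$. The same function of $\check W:=W(-\,\cdot)$ gives the increments of $RT_\kappa\xi$. So $(\check W,RT_\kappa\xi)$ has the law of $(W,\xi)$.

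This proves invariance and shows that $W_\kappa[RT_\kappa\xi]=\check W$. For $\kappa=\infty$ it gives $TRT\xi=R\xi$ and both of the final identities. Since $W(0)$ is independent of the increments of $\xi$ on $[0,\infty)$, it is also independent of the increments of $T_\kappa\xi$ on $(-\infty,0]$. These determine $W_\kappa[T_\kappa^n\xi](0)$ for all $n\ge1$, and the iid property follows.
\end{proof}

\begin{theorem}[The Brownian queue is Bernoulli]\label{KO}
Let $Q_k:=\zeta[T^k\xi](0)$, $k\in\ZZ$. These variables are iid exponential with rate $2c$. Almost surely, $(Q_k)_{k\ge0}$ determines $\xi$ on $(-\infty,0]$, and $(Q_k)_{k<0}$ determines $\xi$ on $[0,\infty)$. Hence $\xi\mapsto(Q_k)_{k\in\ZZ}$ is an isomorphism between $T$ and a Bernoulli shift. In particular $T$ is ergodic and mixing.
\end{theorem}

\begin{proof}
The law of $(Q_k)$ follows from Lemma~\ref{burke} and stationarity. Fix $\ell>0$, and for $k,n\ge0$ put
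\[
Q^n_k:=\zeta[T^kT_\ell^n\xi](0),\qquad A^n_k:=W_\ell[T^kT_\ell^n\xi](0).
\]
All these paths are Brownian motions with drift $-c$, so Lemma~\ref{exch} applies to them. Its parts (a) and (c) give
\begin{equation}\label{array}
A^n_k=\min\{Q^n_k,\ \ell-A^n_{k+1}\},\qquad Q^{n+1}_k=Q^n_k+A^n_{k+1}-A^n_k .
\end{equation}
For each $n$ the sequence $(Q^n_k)_{k\ge0}$ is iid exponential. So almost surely $Q^n_k+Q^n_{k+1}\le\ell$ for infinitely many $k$. For such $k$ we have $A^n_k=Q^n_k$, because $A^n_{k+1}\le Q^n_{k+1}$. Running the first recursion downwards from these indices, we recover $(A^n_k)_k$ from $(Q^n_k)_k$. The second recursion then gives $(Q^{n+1}_k)_k$. By induction on $n$, every $A^n_0$ is a measurable function of $(Q_k)_{k\ge0}$.

Set
\[
D_n:=\ell-A^n_0-A^{n+1}_0,\qquad S_n:=\sum_{i<n}|D_i| .
\]
Applying Lemma~\ref{transport} to the successive paths $T_\ell^n\xi$, we find that $Z_\ell[\xi]$ has slope $-\sgn D_n$ on $[-S_{n+1},-S_n]$. Also $Z_\ell[\xi](0)=-A^0_0$. By Lemma~\ref{burke} the $A^n_0$ are iid with a density, so $S_n\to\infty$ almost surely. Thus $(Q_k)_{k\ge0}$ determines $Z_\ell[\xi]$ on all of $(-\infty,0]$. Taking $\ell=2^{-j}$ and using \eqref{clock}, it determines $\xi$ on $(-\infty,0]$.

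Finally, the last two identities of Lemma~\ref{burke} give, for $k\ge0$,
\[
Q_{-k-1}=\zeta[RT^{-k}\xi](0)=\zeta[T^kR\xi](0).
\]
The previous argument, applied to $R\xi$, recovers $\xi$ on $[0,\infty)$ from these variables.
\end{proof}

\end{document}
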